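# Convolution of conjugacy classes in finite classical groups

Claude

*Autonomous unpublished manuscript*

**0.** The centre of the group algebra of a finite classical group is filtered by the rank of $g-1$. The leading coefficients of its structure constants do not depend on the dimension, and they define a graded ring, the *stable centre*. Wan and Wang [WW, §5] conjectured that for $GL_n(\mathbf F_q)$ the rational stable centre is a polynomial ring on the single cycle classes. We prove this for every $q$; see 5(a). We also show that the centre itself is a quotient of the stable centre, with characters given by Schur functions; see 2(a) and 8(a). Finally, the rational stable centres of the unitary, symplectic and orthogonal groups are polynomial rings in all characteristics; see 10(a).

The theme follows that of Lusztig [L], who rewrites a convolution in terms of irreducible characters and recognizes its leading coefficients as the structure constants of a Grothendieck ring. Here the rank replaces the degree in $q$, and the Grothendieck ring is Green's.

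The subject goes back to Farahat and Higman [FH], who treated symmetric groups. For classical groups, stability and polynomial dependence on $q^n$ are studied in [Me], [WW], [O], [KR], and particular structure constants are computed in [HLR], [WW]. As far as we know, the structure of the rings had not been determined.

**1.** Let $G_m=GL_m(\mathbf F_q)$. Let $\mathcal C_m$ be the space of class functions $G_m\to\mathbf C$ with its usual inner product, and put $\mathcal C=\bigoplus_{m\ge0}\mathcal C_m$. When $m=m_1+m_2$ we write $L=G_{m_1}\times G_{m_2}$, and $U,U^-$ for the upper and lower block unipotent subgroups. For a subgroup $H$ put $e_H=|H|^{-1}\sum_{h\in H}h$.

We recall some results of [Gr], [Z], [LS]; see also [M, IV]. The cuspidal characters $\rho$ of $G_d$ correspond to the Frobenius orbits of size $d$ of characters $\theta_0$ of $\mathbf F_{q^d}^*$. Put $d(\rho)=d$ and $q_\rho=q^d$. The irreducible characters $\chi_\lambda$ of $G_m$ are indexed by the functions $\lambda$ from cuspidal characters to partitions with $\sum_\rho d(\rho)|\lambda(\rho)|=m$. We normalize so that the trivial character has a one-row partition.

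Under Harish-Chandra induction, $\mathcal C$ is a tensor product of rings of symmetric functions, one for each $\rho$, and $\chi_\lambda$ is the product of the Schur functions $s_{\lambda(\rho)}$. Let $N^\nu_{\lambda\mu}$ be the multiplicity of $\chi_\nu$ in the product of $\chi_\lambda$ and $\chi_\mu$.

For a partition $\pi$ put $c(\pi)=\sum_{(i,j)\in\pi}(j-i)$, and let $\kappa(\lambda)=\sum_\rho d(\rho)c(\lambda(\rho))$. The degree formula reads
$$\chi_\lambda(1)=q^{-\kappa(\lambda)}S_\lambda\prod_{i=1}^m(q^i-1),\qquad S_\lambda=\prod_\rho s_{\lambda(\rho)}(q_\rho^{-1},q_\rho^{-2},\dots).\tag a$$
If $\lambda$ is supported on one $\rho$, with value $\pi\vdash r$ and $m=rd$, we write $\chi_{\rho,\pi}$. Then
$$\chi_{\rho,\pi}=(-1)^{m-r}\sum_{\eta\vdash r}z_\eta^{-1}\chi^\pi(\eta)R_\eta.\tag b$$
Here $\chi^\pi$ is the character of the symmetric group. The function $R_\eta$ is the Deligne–Lusztig character of the torus $\prod_j\mathbf F^*_{q^{d\eta_j}}$, taken with $\theta_0$ composed with the norm on each factor.

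**2.** For $g\in G_n$ let $\operatorname{rk}g$ be the rank of $g-1$. The restriction of $g$ to the image of $g-1$ gives a conjugacy class in $G_{\operatorname{rk}g}$, which we call the *core* of $g$. Its type is the "modified type" of [WW]. Passing to the core shortens each unipotent Jordan block by one and leaves the other blocks alone. So the core determines the class of $g$, and every class of $G_m$ is a core when $n\ge2m$.

For $f\in\mathcal C_m$ define two central elements of $\mathbf C[G_n]$:
$$K_n(f)=\sum_{\operatorname{rk}g=m}f(\operatorname{core}g)\,g,\qquad Z_n(f)=|G_m|^{-1}\sum_{v,\phi}f(1+\phi v)\,[1+v\phi].$$
Here $v$ is an $n\times m$ matrix and $\phi$ is an $m\times n$ matrix with $1+\phi v$ invertible. Brackets denote basis elements of the group algebra.

For $f_i\in\mathcal C_{m_i}$ and $m=m_1+m_2$, define $\tilde f$ on $G_m$ by
$$\tilde f(A)=f_1(A_{11}-A_{12}A_{22}^{-1}A_{21})\,f_2(A_{22})$$
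if the block $A_{22}$ is invertible, and by $\tilde f(A)=0$ otherwise. Put
$$(f_1\circ f_2)(A)=|L|^{-1}\sum_{x\in G_m}\tilde f(xAx^{-1}).$$

(a) *We have $Z_n(f_1)Z_n(f_2)=Z_n(f_1\circ f_2)$. For $f\in\mathcal C_m$, the difference $Z_n(f)-K_n(f)$ involves only elements of rank less than $m$.*

Write $(1+v_1\phi_1)(1+v_2\phi_2)=1+v\phi$, where $v$ has column blocks $v_1,v_2$ and $\phi$ has row blocks $\phi_1(1+v_2\phi_2)$ and $\phi_2$. For $A=1+\phi v$ we find
$$A_{22}=1+\phi_2v_2,\qquad A_{11}-A_{12}A_{22}^{-1}A_{21}=1+\phi_1v_1.$$
The substitution is a bijection onto the pairs $(v,\phi)$ with $A$ and $A_{22}$ invertible. Hence the product is $|L|^{-1}\sum\tilde f(1+\phi v)[1+v\phi]$, and averaging over $G_m$ gives the first assertion.

If $\operatorname{rk}g=m$, there are exactly $|G_m|$ pairs with $g=1+v\phi$. For each of them $gv=v(1+\phi v)$, so $1+\phi v$ lies in the core of $g$. This gives the second assertion. (The substitution used here is familiar from multiplicative moment maps; compare [V].)

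The rank is subadditive. So (a) shows that $K_n(f_1)K_n(f_2)$ equals $K_n(f_1\circ f_2)$ up to terms of smaller rank. Taking $n$ large, we see that $(\mathcal C,\circ)$ is a commutative ring. It is the complexified stable centre of [WW], with class sums corresponding to characteristic functions of classes. Moreover, $Z_n$ is a ring homomorphism from it *onto* the centre of $\mathbf C[G_n]$.

**3.** Let $E$ be a $G_m$-module with character $\chi_\nu$. The operator $e_Ue_{U^-}e_U$ on $E^U$ commutes with $L$.

(a) *On the $\chi_\lambda\otimes\chi_\mu$-isotypic part of $E^U$, the operator $|U|e_Ue_{U^-}e_U$ is the scalar $q^{\kappa(\nu)-\kappa(\lambda)-\kappa(\mu)}$.*

This is a full twist computation for the braiding studied in [JS]. We deduce it from Howlett–Lehrer theory.

Let $M$ be the stabilizer of a direct sum decomposition of $\mathbf F_q^m$, and let $\sigma=\rho_1\otimes\dots\otimes\rho_t$ be a cuspidal character of $M$ in the cuspidal support of $E$. An ordering $o$ of the summands determines a unipotent radical $U_o$. Let $\bar o$ be the reverse ordering, and let $E_o$ be the $\sigma$-isotypic part of $E^{U_o}$. Put
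$$I_{o',o}=|U_o:U_o\cap U_{o'}|^{1/2}e_{U_{o'}}:E_o\to E_{o'}.$$
These maps have the following properties.

(i) $I_{o'',o'}I_{o',o}=I_{o'',o}$ if no pair of summands is inverted twice.

(ii) If $o,o'$ differ by exchanging adjacent summands with different $\rho_i$, then $I_{o,o'}I_{o',o}=1$.

(iii) Suppose that in $o$ the summands with equal $\rho_i$ are consecutive. Then $E_o$ is the tensor product of $\sigma$ with the simple modules, labelled by the $\nu(\rho)$, of the type $A$ Hecke algebras with parameters $q_\rho$. Let $o'$ arise by exchanging two adjacent copies of $\rho$. Then $I_{o',o}$, followed by the permutation matrix exchanging them, is the flip of the two factors of $\sigma$ tensored with $\pm q_\rho^{-1/2}T_i$. Here $T_i$ is the standard generator, with $(T_i-q_\rho)(T_i+1)=0$.

Property (i) holds because in that case $U_{o'}=(U_{o'}\cap U_{o''})(U_{o'}\cap U_o)$. Properties (ii) and (iii) are the Howlett–Lehrer theorem [HL] for $G_m$.

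We claim that
$$F_o:=I_{o,\bar o}I_{\bar o,o}=q^{\kappa(\nu)}.\tag b$$
If $o,o'$ differ by an adjacent exchange, repeated use of (i) gives $I_{o',o}F_o=F_{o'}I_{o',o}$. By (ii) we may therefore assume that $o$ is as in (iii). Let $o_1$ be obtained by reversing each run of equal $\rho_i$. By (i) and (ii), $F_o=I_{o,o_1}I_{o_1,o}$. By (iii), this is the product over $\rho$ of $q_\rho^{-\ell(w_0)}T_{w_0}^2$. On the module labelled by $\pi$, the element $T_{w_0}^2$ acts as $q_\rho^{\ell(w_0)+c(\pi)}$, by [GP, 9.2.2]. This proves (b).

Now choose $M\subset L$ and $\sigma$ in the cuspidal support of $\chi_\lambda\otimes\chi_\mu$. Choose $o$ with $U\subset U_o$. Since $L$ normalizes $U$ and $U^-$, the operator $F_o$ is the product of $|U|e_Ue_{U^-}e_U$ and the analogous operator for $L$. Applying (b) to $G_m$, $G_{m_1}$ and $G_{m_2}$ gives (a).

**4.** Define a linear map $\tau:\mathcal C\to\mathcal C$ by
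$$\tau(\chi_\lambda)=q^{m(m-1)/2+\kappa(\lambda)}\chi_\lambda\qquad(\chi_\lambda\in\mathcal C_m).$$

(a) *We have $\tau(\chi_\lambda)\circ\tau(\chi_\mu)=\sum_\nu N^\nu_{\lambda\mu}\,\tau(\chi_\nu)$. Thus $\tau$ is an isomorphism from Green's ring onto the stable centre. In particular the stable centre is a polynomial ring.*

Indeed, the function $\tilde f$ of Section 2 is supported on $ULU^-$, and $\tilde f(ulu^-)=(f_1\otimes f_2)(l)$. If $E$ affords $\chi_\nu$, it follows that
$$\langle f_1\circ f_2,\chi_\nu\rangle=\frac{|U|^2}{|L|}\sum_{l\in L}(f_1\otimes f_2)(l)\,\overline{\operatorname{tr}(l\,e_Ue_{U^-}e_U,E)}.$$
By 3(a) we obtain
$$\langle\chi_\lambda\circ\chi_\mu,\chi_\nu\rangle=q^{m_1m_2+\kappa(\nu)-\kappa(\lambda)-\kappa(\mu)}N^\nu_{\lambda\mu},$$
which is (a).

**5.** Fix $m\ge1$ and put $F=\mathbf F_{q^m}$. Suppose that $\alpha\in F^*$ has minimal polynomial $f$, of degree $e$ over $\mathbf F_q$. Let $J_\alpha\in G_m$ be the companion matrix of $f^{m/e}$. The classes of the $J_\alpha$ are the *single cycle classes* of degree $m$. They are indexed by the Frobenius orbits on $F^*$.

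(a) *The characteristic functions of the single cycle classes of all degrees are algebraically independent and generate $(\mathcal C,\circ)$.*

Since the structure constants are integers, the same then holds over $\mathbf Q$, and this is the conjecture of [WW]. It follows that the centre of $\mathbf Q[G_n]$ is generated by the class sums with single cycle core. The proof ends in Section 7.

Let $\mathcal D_m\subset\mathcal C_m$ be the span of the $\circ$-products of two elements of positive degree. By 4(a), it is enough to show that the single cycle classes give a basis of $\mathcal C_m/\mathcal D_m$.

For Green's product, the orthogonal complement of the decomposable elements has as a basis the power sums $\sum_i(-1)^i\chi_{\rho,(r-i,1^i)}$, where $r\,d(\rho)=m$. The map $\tau$ is self-adjoint, and $c(r-i,1^i)=r(r-1)/2-ri$. So $\mathcal D_m^\perp$ has the basis
$$H_\rho=(-1)^{m-r}\sum_{i=0}^{r-1}(-q^m)^i\chi_{\rho,(r-i,1^i)}.$$
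These $\rho$ correspond to the Frobenius orbits of characters $\theta$ of $F^*$. A character $\theta$ whose orbit has size $d$ is said to have degree $d$; it is the composite of $\theta_0$ with the norm to $\mathbf F_{q^d}$. Thus the matrix $(H_\rho(J_\alpha))$ is square, and we must prove that it is invertible.

For a pair $(\theta,\alpha)$ with degrees $(d,e)$, set
$$g=\gcd(d,e),\qquad l=\operatorname{lcm}(d,e),\qquad e'=e/g,\qquad k=m/l,\qquad t=q^{me'}.$$
We call $k$ the *level* of the pair. Let $y=(y_1,\dots,y_g)$, where $y_j$ is the value of $\theta_0$ on the norm of $\alpha^{q^j}$ from $\mathbf F_{q^l}$ to $\mathbf F_{q^d}$. This value depends only on $j$ modulo $g$.

The unipotent part of $J_\alpha$ is regular in the centralizer of its semisimple part, and Green functions equal $1$ on regular unipotent elements. So by the character formula of [DL], $R_\eta(J_\alpha)$ is the sum of the values of the torus character on those elements whose coordinates are all conjugate to $\alpha$. It vanishes unless $\eta=e'\zeta$ with $\zeta\vdash k$, and then
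$$R_\eta(J_\alpha)=\prod_j e'p_{\zeta_j}(y).$$
We use the identity (see [M, III])
$$(1-w)\sum_{i=0}^{r-1}(-w)^is_{(r-i,1^i)}=\sum_{\eta\vdash r}z_\eta^{-1}p_\eta\prod_j(1-w^{\eta_j}).\tag b$$
Together with 1(b), it shows that the rescaled entry
$$\Phi(\theta,\alpha)=\frac m{de}\cdot\frac{1-q^m}{1-q^{mr}}\,H_\rho(J_\alpha)$$
is given by
$$\Phi(\theta,\alpha)=\frac kg\sum_{\zeta\vdash k}z_\zeta^{-1}p_\zeta(y)\frac{\prod_j(1-t^{\zeta_j})}{1-t^k}=\frac kg\cdot\frac{\sum_{i<k}(-t)^is_{(k-i,1^i)}(y)}{\sum_{i<k}t^i}.\tag c$$
The rescaling multiplies rows and columns by nonzero constants. So it remains to show that the matrix $\Phi$, indexed by Frobenius orbits, is invertible.

**6.** The term $\zeta=(k)$ in 5(c) is $p_k(y)/g$, which is the average of $\theta$ over the conjugates of $\alpha$. Let $\varepsilon(\theta,\alpha)$ be the sum of the other terms. Then
$$\varepsilon=0\quad(k=1),\qquad|\varepsilon|\le\frac{|p_1(y)|^2}g\quad(k=2),\qquad|\varepsilon|\le\binom{g-1}{k-1}+\frac65\quad(k\ge3).\tag a$$
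The first two assertions are immediate from 5(c). If $g=1$, the second expression in 5(c) gives $|\varepsilon|<1$. If $g\ge2$ and $k\ge3$, we use $|s_\pi(y)|\le g^k$ and $t\ge2^{gk}$ to get
$$|\Phi|\le\frac kg\left(\binom gk+\frac{g^k}t\right)\le\binom{g-1}{k-1}+\frac{k}{2^{k+1}}\le\binom{g-1}{k-1}+\frac3{16}.$$
The average of $\theta$ has absolute value at most $1$, so (a) follows.

Let $\beta$ be $(q^m-1)^{-1}$ times the sum of $|\varepsilon(\theta,\alpha)|$ over all pairs of level at least $3$. There are at most $(q^l-1)^2$ pairs of level $k=m/l$, so
$$\beta\le\sum_{kl=m,\ k\ge3}\left(\binom{l-1}{k-1}+\frac65\right)\frac{(q^l-1)^2}{q^m-1}.\tag b$$
For $m\ge4$, logarithmic differentiation shows that each term decreases with $q\ge2$. At $q=2$ the last fraction is at most $2^{2l-m}$. The factor before it is at most $2^l$, and it is at most $l^2/2$ if $k=3$ and $l\ge2$. Therefore, for $m\ge4$,
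$$\beta\le\frac87\,2^{-m/4}+\frac{m^2}{18}\,2^{-m/3},\tag c$$
where the last term is omitted unless $3$ divides $m$.

(d) *If $m$ is odd, then $\beta<1$. If $m=2h$, put $\iota=\gcd(2,q-1)$ and*
$$\gamma=\frac{\sqrt{\iota h(q^h-1)}}{q^h+1}.$$
*Then $\gamma<1$ and*
$$\Big(1+\frac{\sqrt h}{1-\gamma}\Big)\beta<1.$$

For $m=1,2$ we have $\beta=0$. For $m=3$ we use (b), and for odd $m\ge5$ we use (c).

Let $m=2h$. We have $\gamma^2\le\iota h/(q^h+3)$. This is less than $1$ if $h=1$, and it is at most $h/(2^h+2)$ if $h\ge2$. It follows that $1+\sqrt h/(1-\gamma)<5$ for $h=2,3,4,5,6,9$. For these values we have the following bounds.

| $m$ | 4 | 6 | 8 | 10 | 12 | 18 |
|---|---|---|---|---|---|---|
| $\beta\le$ | 0.08 | 0.191 | 0.048 | 0.012 | 0.189 | 0.170 |

Except for $m=12$, these come from (b) with $q=2$. For $m=12$ and $q\ge3$, (b) gives $\beta<0.06$. For $m=12$ and $q=2$, there are at most $284$ pairs of level at least $3$. The binomial coefficient in (a) is nonzero only for the $144$ pairs with $d=e=4$, where it equals $3$. Thus $\beta\le(284\cdot\frac65+432)/4095<0.189$.

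In the remaining cases $h\ge7$, so $\gamma<1/4$. We multiply (c) by $1+\frac43\sqrt h$. If $3\nmid m$, the product is less than $0.46$ at $m=14$. If $3\mid m$, it is less than $0.81$ at $m=24$. In both cases it decreases as $m$ grows. This proves (d).

**7.** Suppose that $u$ is a Frobenius-invariant function on the characters of $F^*$ such that $\sum_\theta u(\theta)\Phi(\theta,\alpha)=0$ for all $\alpha$. We show that $u=0$.

Put $\varphi(\alpha)=\sum_\theta u(\theta)\theta(\alpha)$. Then
$$u(\theta)=(q^m-1)^{-1}\sum_\alpha\varphi(\alpha)\overline{\theta(\alpha)},\qquad\varphi(\alpha)=-\sum_\theta u(\theta)\varepsilon(\theta,\alpha).$$
Write $\varphi=\varphi_2+\varphi_3$, where $\varphi_2$ collects the terms of level $2$ in the last sum and $\varphi_3$ collects those of level at least $3$. All norms below refer to counting measure. Put $a=\|\varphi_2\|_2$ and $b=\|\varphi_3\|_1$. Since $|u(\theta)|\le\|\varphi\|_1/(q^m-1)$, we have
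$$b\le\beta\|\varphi\|_1.\tag a$$
If $m$ is odd, then $\varphi=\varphi_3$, and 6(d) gives $\varphi=0$.

Let $m=2h$. Put $F_0=\mathbf F_{q^h}$ and $R=q^h-1$, so that $q^m-1=R(R+2)$. In a pair of level $2$, the element $\alpha$ lies in $F_0^*$, and $\theta$ lies in the set $Y$ of characters $\theta_1\circ N_{F/F_0}$. For such a pair, $\sum_{\alpha'}\theta_1(\alpha')=e'p_1(y)$, where $\alpha'$ runs over the conjugates of $\alpha$. So 6(a) gives
$$|\varepsilon|\le h,\qquad|\varepsilon|\le e^{-1}\Big|\sum_{\alpha'}\theta_1(\alpha')\Big|^2.$$
By orthogonality, the last expression has sum $R$ over all $\theta_1$. Hence for fixed $\alpha$, the sum of $|\varepsilon|^2$ over the pairs of level $2$ is at most $hR$. The Cauchy–Schwarz inequality now gives
$$a\le\sqrt h\,R\,\|u|_Y\|_2.$$

On $F_0^*$ the norm $N_{F/F_0}$ is the squaring map, whose fibres have at most $\iota$ elements. We apply Parseval's identity on $F_0^*$ to the contribution of $\varphi_2$, and the trivial bound to that of $\varphi_3$. This yields
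$$\|u|_Y\|_2\le\frac{\sqrt R\,(\sqrt\iota\,a+b)}{R(R+2)}.$$
Combining the last two inequalities gives $(1-\gamma)\sqrt R\,a\le\sqrt h\,b$. By (a) it follows that
$$\|\varphi\|_1\le\sqrt R\,a+b\le\Big(1+\frac{\sqrt h}{1-\gamma}\Big)\beta\,\|\varphi\|_1.$$
By 6(d), $\varphi=0$, and hence $u=0$. This completes the proof of 5(a).

**8.** We now determine the characters of the centre. For $\chi_\lambda\in\mathcal C_n$ and each cuspidal $\rho$, define an infinite sequence
$$x^\lambda_\rho=\big(q_\rho^{\lambda(\rho)_i-i}\big)_{i\ge1}.$$
Symmetric functions converge at this sequence.

(a) *If $\chi_\mu\in\mathcal C_m$, then $Z_n(\tau\chi_\mu)$ acts on the irreducible module with character $\overline{\chi_\lambda}$ as the scalar*
$$q^{mn}\prod_\rho s_{\mu(\rho)}(x^\lambda_\rho).$$

Let $\omega$ be the scalar in question. We work in $G_{m+n}$, with $L=G_m\times G_n$ and $P=LU$. Put $D=e_Ue_{U^-}e_U$ and $\psi=\chi_\mu\otimes\chi_\lambda$.

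Consider the product
$$\begin{pmatrix}1&0\\v'&1\end{pmatrix}\begin{pmatrix}1&\phi\\0&1\end{pmatrix}\begin{pmatrix}1&0\\v&1\end{pmatrix}.$$
It lies in $P$ for exactly one $v'$ if $1+\phi v$ is invertible, and for none otherwise. Its image in $L$ is then $(1+\phi v,(1+v\phi)^{-1})$. So the part of $D^2$ supported on $P$ is $e_Uz$, where
$$z=|U|^{-3}\sum_{v,\phi}\big[(1+\phi v,(1+v\phi)^{-1})\big].$$
Multiply $D^2$ by the central idempotent of $\mathbf C[L]$ attached to $\psi$, and take the trace in the regular representation of $G_{m+n}$. Using 3(a), we get
$$|G_{m+n}:P|\,\psi(z)=|U|^{-2}\sum_\nu N^\nu_{\lambda\mu}\,\chi_\nu(1)\,q^{2(\kappa(\nu)-\kappa(\lambda)-\kappa(\mu))}.$$
By definition,
$$\omega=\frac{q^{m(m-1)/2+\kappa(\mu)}\,|U|^3\,\psi(z)}{|G_m|\,\chi_\lambda(1)}.$$
Substituting the degree formula 1(a), we find
$$q^{-mn}\omega=\sum_\nu N^\nu_{\lambda\mu}\,q^{\kappa(\nu)-\kappa(\lambda)-\kappa(\mu)}\,S_\nu/S_\lambda.\tag b$$

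By 2(a) and 4(a), both $\omega$ and the expression in (a) define ring homomorphisms on Green's ring. We may therefore assume that $\chi_\mu=\chi_{\rho,(1^r)}$. Put $Q=q_\rho$ and $x=x^\lambda_\rho$, and truncate all sequences after $N$ terms, with $N$ large.

By Pieri's rule, $\nu(\rho)$ arises from $\lambda(\rho)$ by adding a box in each row of an $r$-element set $I$. By Weyl's formula, the corresponding term of (b) is
$$\prod_{i\in I}x_i\prod_{i\in I,\ j\notin I}\frac{x_i-Q^{-1}x_j}{x_i-x_j}.$$
This expression vanishes when adding the boxes does not give a partition. Its sum over all $I$ is the Hall–Littlewood polynomial $P_{(1^r)}(x;Q^{-1})=e_r(x_1,\dots,x_N)$, by [M, III, (2.2), (2.8)]. Letting $N\to\infty$ proves (a). (The resulting evaluation of (b) is known as the formula for the coloured Hopf link; compare [ML].)

*Remark.* We have
$$p_r(x^\lambda_\rho)=(q_\rho^r-1)^{-1}+(1-q_\rho^{-r})\sum_{(i,j)\in\lambda(\rho)}q_\rho^{r(j-i)}.$$
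So (a) identifies the centre of $\mathbf C[G_n]$ with the symmetric functions of the exponentiated contents, with one set of variables for each cuspidal character. It is the counterpart for $G_n$ of the theorem of Jucys [J] and Murphy [Mu].

**9.** Let $V$ be a finite-dimensional space of one of three kinds:

- a nondegenerate symplectic space over $\mathbf k=\mathbf F_q$;
- a quadratic space over $\mathbf k=\mathbf F_q$ with nondegenerate polar form;
- a nondegenerate hermitian space over $\mathbf k=\mathbf F_{q^2}$.

The characteristic is arbitrary. Let $G(V)$ be the full isometry group. A bar on $\mathbf k$ denotes conjugation in the hermitian case, and the identity otherwise.

We recall a construction of Wall [W]. For $g\in G(V)$, the space $W_g=(1-g)V$ carries the nondegenerate sesquilinear form
$$\omega_g((1-g)x,w)=(x,w).$$
It satisfies $(w,w')=\omega_g(w,w')\pm\overline{\omega_g(w',w)}$, with the minus sign in the symplectic case. In the orthogonal case, $\omega_g(w,w)$ is moreover the value of the quadratic form at $w$. The map $g\mapsto(W_g,\omega_g)$ is a bijection onto the set of subspaces equipped with a nondegenerate form satisfying these conditions.

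By Witt's theorem, two elements are conjugate exactly when their Wall forms are congruent. Every nondegenerate sesquilinear form of dimension $m$ occurs once the Witt index of $V$ is at least $m$.

Suppose that $g=g_1g_2$ and $\operatorname{rk}g=\operatorname{rk}g_1+\operatorname{rk}g_2$. Then $W_g=W_{g_1}\oplus W_{g_2}$. From $1-g=(1-g_1)g_2+(1-g_2)$ we see that $\omega_g(W_{g_1},W_{g_2})=0$ and that $\omega_g$ restricts to $\omega_{g_i}$ on $W_{g_i}$. Conversely, by Wall's bijection, each decomposition $W_g=W_1\oplus W_2$ with $\omega_g(W_1,W_2)=0$ comes from exactly one such factorization.

Let $\mathcal B_m$ be the space of functions on the congruence classes of nondegenerate sesquilinear forms of dimension $m$. Define a product on $\mathcal B=\bigoplus_m\mathcal B_m$ by
$$(f_1\circ f_2)(W,\omega)=\sum f_1(\omega|_{W_1})\,f_2(\omega|_{W_2}),$$
summed over the decompositions $W=W_1\oplus W_2$ with $\dim W_i=m_i$ and $\omega(W_1,W_2)=0$.

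The preceding discussion shows that the graded centre of $\mathbf C[G(V)]$ is a quotient of $\mathcal B$, and that the two agree in degrees up to the Witt index. Thus $\mathcal B$ is the stable centre, and it is commutative and associative. It is the same ring for the symplectic and the orthogonal groups.

**10.** We apply Sections 1 and 3 to $\Gamma_m=GL_m(\mathbf k)$. Let $s$ be the involution $x\mapsto{}^t\bar x^{-1}$. It permutes the cuspidal characters, and it acts on the labels $\lambda$ through this permutation. So the $s$-stable irreducible characters correspond to the partition-valued functions on the set of $s$-orbits $\mathcal O$ of cuspidal characters.

(a) *The ring $\mathcal B$ is a polynomial ring, with one generator of degree $r\sum_{\rho\in\mathcal O}d(\rho)$ for each orbit $\mathcal O$ and each $r\ge1$.*

Representing forms by matrices $A$, we identify $\mathcal B_m$ with the $\Gamma_m$-invariant functions on the coset $\Gamma_ms$ of $\Gamma_m\rtimes\langle s\rangle$. For each $s$-stable $\lambda$, choose an extension $E_\lambda$ of the corresponding module to this semidirect product. The functions $\tilde\chi_\lambda(A)=\operatorname{tr}(As,E_\lambda)$ form an orthonormal basis of $\mathcal B_m$.

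The condition $\omega(W_1,W_2)=0$ says that in an adapted basis $A$ lies in $LU^-$. Hence
$$\langle\tilde\chi_\lambda\circ\tilde\chi_\mu,\tilde\chi_\nu\rangle=\frac{|U^-|}{|L|}\sum_{l\in L}(\tilde\chi_\lambda\otimes\tilde\chi_\mu)(l)\,\overline{\operatorname{tr}\big(l\,e_{U^-}s,\ E_\nu^{U^-}\big)}.$$
Up to the factor $|U^-|$ and complex conjugation, this is the trace of the operator induced by $e_{U^-}s$ on the multiplicity space of $\chi_\lambda\otimes\chi_\mu$. That space has dimension $N^\nu_{\lambda\mu}$.

Since $s$ exchanges $U$ and $U^-$, the square of $e_{U^-}s$ on $E_\nu^{U^-}$ is $e_{U^-}e_Ue_{U^-}$. This is invertible by 3(a). Consequently:

(b) *The coefficient of $\tilde\chi_\nu$ in $\tilde\chi_\lambda\circ\tilde\chi_\mu$ is zero if $N^\nu_{\lambda\mu}=0$, and it is nonzero if $N^\nu_{\lambda\mu}=1$.*

Let $h_{\mathcal O,r}$ be the function $\tilde\chi_\lambda$ for which $\lambda$ equals $(r)$ on $\mathcal O$ and is empty elsewhere. For an $s$-stable $\mu$, consider the monomial $\prod_{\mathcal O,i}h_{\mathcal O,\mu(\mathcal O)_i}$. By (b) and Pieri's rule, it involves only those $\tilde\chi_\nu$ for which each $\nu(\mathcal O)$ dominates $\mu(\mathcal O)$.

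Exactly one chain of horizontal strips leads to $\nu=\mu$. This chain is $s$-stable, and each of its steps has multiplicity one. So by (b) the coefficient of $\tilde\chi_\mu$ is nonzero. The monomials therefore form a basis of $\mathcal B$, which proves (a). As the structure constants are integers, the rational form of $\mathcal B$ is also a polynomial ring.

For these groups we have not proved analogues of 5(a) and 8(a). We expect that the argument of Section 8 can be adapted to them.
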